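# A short proof, and a correction, of the mod 2 dimension formula for subgroups of Bianchi groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkove, Lakeland and Rahm gave a formula for the mod 2 cohomology of a finite index subgroup of a Bianchi group. We give a short direct proof. Their formula is stated for all finite index subgroups, but their argument applies to the groups Γ₀(η), and the printed formula fails for a subgroup of index 2 in SL₂(ℤ[√−2]). We prove the correct formula for all finite index subgroups and determine exactly when it agrees with the printed one. We show that it does so for every Γ₀(η).

## 1. Results

All cohomology has coefficients in 𝔽₂. Let K ≠ ℚ(√−1) be an imaginary quadratic field with ring of integers 𝒪, and let Γ have finite index in SL₂(𝒪). Let X be hyperbolic 3-space, and let X_s be the union of the rotation axes of the elements of order 4 in Γ. Put Y = Γ\X and S = Γ\X_s.

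Write C_r for the cyclic group of order r, Q₈ for the quaternion group, and Te for the binary tetrahedral group. We count conjugacy classes of subgroups of Γ as follows:

- n counts the subgroups Te;
- m counts the subgroups Q₈ that lie in no Te (this is the meaning of m in the proofs of [BLR]);
- k counts the subgroups C₄ that lie in no Q₈, and hence in no Te.

Put

$$\beta^p=\dim H^p(Y),\qquad b=\dim H^1(S),\qquad c=\dim\operatorname{coker}\big(H^1(Y)\to H^1(S)\big).$$

Let $r_q$ be the rank of $d_2\colon E_2^{0,q}\to E_2^{2,q-1}$ in the equivariant spectral sequence of X. It is written $r^{0,q}$ in [BLR], and it does not change if X is replaced by an equivariant deformation retract. As in [BLR], assume throughout that m + n > 0.

**Theorem 1.** *For q ≥ 1,*

$$
\dim H^q(\Gamma)=
\begin{cases}
\beta^1+b-r_1, & q=1,\\
\beta^2+\beta^1+m+n+b-1+c-r_1-r_2, & q\equiv2 \pmod 4,\\
\beta^2+\beta^1+2(m+n)+k-1+c-r_2-r_3, & q\equiv3 \pmod 4,\\
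\beta^2+\beta^1+m+n+k+c-r_3, & q\equiv0 \pmod 4,\\
\beta^2+\beta^1+b+c-r_1, & q\equiv1 \pmod 4,\ q\ge5.
\end{cases}
$$

*Moreover r₂ ≤ c and r₃ ≤ k.*

**Theorem 2.** *The space S is a finite graph, and the following hold.*

1. *We have b ≤ m + k. Equality holds if and only if no component of S has more than two vertices of odd valence.*
2. *We have b = m + k for Γ = Γ₀(η), the group of matrices with lower left entry in η. Here η is any nonzero ideal, including 𝒪.*
3. *We have b < m + k for a congruence subgroup of index 2 in SL₂(ℤ[√−2]).*

### Previous work

The main theorem of Berkove, Lakeland and Rahm [BLR, Theorem 1] is the formula above with m + k in place of b, together with the implications c = 0 ⇒ r₂ = 0 and k = 0 ⇒ r₃ = 0. Theirs is the only proof I know. It uses:

- torsion subcomplex reduction [R], and the description of the E₂ page by Berkove and Rahm [BR];
- a classification of the components of S, deduced from Krämer's theory of embeddings of quaternion orders [Kr, Sätze 9.4–9.9];
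- a computation of d₁ for each type of component;
- Singer's Steenrod operations in spectral sequences, to control d₂.

The classification in [BLR] concerns only the groups Γ₀(η). The full Bianchi groups are treated in [BR].

### What is new

Theorem 1 and Theorem 2(2) give the whole of [BLR, Theorem 1] for all these groups. The two vanishing statements, and the formulas in degrees 0 and 3 mod 4, hold as printed for every Γ. The remaining printed formulas hold exactly when b = m + k. By Theorem 2(3) they are **false for general finite index subgroups**, so the correction is necessary.

Our proof uses none of the four ingredients above. We read each row of the E₁ page as a sum of elementary cochain complexes, whatever the shape of S. Both vanishing statements, sharpened to inequalities, come from the homomorphism {±1} × Γ → Γ. A one-page argument replaces Krämer's classification.

Several ideas are borrowed. The local description of S is Rahm's [R]. Working relative to S and its odd vertices, and using the Chern class for periodicity, both appear in [BR]. The coaction of a central subgroup is the method of Broto and Henn [BH]; see also Kuhn [Ku]. Studying finite subgroups of arithmetic groups on Bruhat–Tits trees is standard; compare [CF].

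## 2. The graph S

We use the following classical facts [EGM]. The space Y is the interior of a compact connected 3-manifold with nonempty boundary. So Hᵖ(Y) is finite dimensional, and it is zero for p ≥ 3. The group Γ has finitely many conjugacy classes of finite subgroups.

Since m + n > 0, the group Z = {±1} lies in Γ. It acts trivially on X. An element of finite order in SL₂(K) has trace in 𝒪 ∩ ℝ = ℤ, so its order is 1, 2, 3, 4 or 6. By the classification of finite rotation groups, every point stabilizer is therefore one of

C₂, C₆, C₄, Di, Q₈, Te,

where Di is dicyclic of order 12. Fix a Γ-invariant triangulation of X in which stabilizers fix their cells pointwise. Edges have cyclic stabilizers, and cells of dimension at least 2 have stabilizer Z.

Let i ∈ Γ have order 4. Its centralizer in M₂(K) is the quartic field K[i] ≅ K(√−1). Let U_i be the group of algebraic units of determinant 1 in this field. By Dirichlet's unit theorem and the list of possible orders,

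$$U_i\cong\langle i\rangle\times\mathbb Z. \tag{1}$$

The subgroup Γ ∩ U_i has finite index in U_i, so it acts cocompactly on the axis of i. Hence S is a finite graph.

The half-edges at a vertex of S are the orbits of its stabilizer on the half-axes issuing from a lift of the vertex:

| stabilizer | rotation group | half-axes | valence in S |
|---|---|---|---|
| C₄ | C₂ | 2 | 2 |
| Di | S₃ | 6 | 2 |
| Q₈ | C₂ × C₂ | 6 | 3 |
| Te | A₄ | 6 | 1 |

Call points of the last two kinds *special*, and let V ⊂ S be their image. A quaternion subgroup fixes exactly one point, and a special point is fixed by exactly one quaternion subgroup of Γ. So V is the set of conjugacy classes of quaternion subgroups. It consists of m vertices of valence 3 and n of valence 1. Therefore

$$\chi(S)=(n-m)/2. \tag{2}$$

At a non-special point, the two halves of an axis lie in different orbits. So an axis maps to S by a local homeomorphism away from special points. The components of S that miss V are thus the images of the axes without special points.

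If two such axes have the same image, one meets a translate of the other. The corresponding groups C₄ are then Sylow subgroups of one stabilizer, so they are conjugate. Hence

$$\text{exactly } k \text{ components of } S \text{ miss } V. \tag{3}$$

**Proof of Theorem 2(1).** Let ℓ be the number of components that meet V. By (2) and (3), b = k + ℓ + (m − n)/2. Each component has an even number of vertices of odd valence. So ℓ ≤ (m + n)/2, with equality exactly when each of these ℓ components has two. ∎

## 3. Proof of Theorem 1

The equivariant spectral sequence [B, VII.7–8] comes from filtering $E\Gamma\times_\Gamma X$ by the skeleta of X. It has

$$E_1^{p,q}=\prod_{p\text{-cells }\sigma\text{ of }Y}H^q(\Gamma_\sigma)\ \Longrightarrow\ H^{p+q}(\Gamma),$$

and d₁ is the sum of the restriction maps.

### Step 1. Periodicity

Let κ ∈ H⁴(Γ) be the mod 2 second Chern class of the representation ℂ². It restricts nontrivially to Z, and each stabilizer G acts freely on the sphere of ℂ². By the Gysin sequence, multiplication by κ is an isomorphism $H^q(G)\to H^{q+4}(G)$ for all q ≥ 0.

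Multiplication by κ therefore identifies row q with row q + 4, and it commutes with the differentials. So $r_{q+4}=r_q$ for q ≥ 1. Also r₄ = 0, because d₂(κ·1) = κ·d₂(1) = 0.

### Step 2. The rows

We use the cohomology of the stabilizers [AM].

- H\*(C₂) = 𝔽₂[t] and H\*(C₄) = 𝔽₂[a,e]/(a²), where t and a have degree 1 and e has degree 2. Restriction sends a to 0 and e to t².
- Restriction from C₆ to C₂, and from Di to C₄, is an isomorphism.
- In degrees 1, 2, 3, the cohomology of Q₈ has dimensions 2, 2, 1. It is spanned by products of characters Q₈ → 𝔽₂.
- In the same degrees, the cohomology of Te has dimensions 0, 0, 1. It injects into that of Q₈.

Let 1 ≤ q ≤ 3. Every cell outside V carries the group 𝔽₂ in row q. Restrictions between such cells are isomorphisms, except that for odd q the restrictions from cells in S to cells outside S vanish. Restrictions from V to adjacent cells vanish, except for q = 1 and edges of S. This is because a² = 0 and the characters of Q₈ are trivial on Z.

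So the rows of E₁ are the following complexes, where C\* denotes cellular cochains:

$$
\begin{array}{ll}
q=3: & C^*(Y,S)\oplus C^*(S,V)\oplus\mathbb F_2^{\,m+n},\\
q=2: & C^*(Y,V)\oplus\mathbb F_2^{\,2m},\\
q=1: & C^*(Y,S)\oplus(B^0\to B^1),\\
q=0: & C^*(Y).
\end{array}
$$

The last summands in rows 2 and 3 lie in column 0 and are supported on V. The complex B⁰ → B¹ is the part of row 1 supported on S.

At each vertex x of S, restriction identifies H¹(Γ_x) with the space of *subsets of even size of the half-edges at x*. This is clear in valences 1 and 2. In valence 3 it says that each nonzero character of Q₈ is nonzero on exactly two of the three subgroups C₄.

A cocycle in B⁰ is thus a choice of even subsets that agree at the two ends of each edge. That is a mod 2 cycle of S, so dim H⁰(B) = b. Also

$$\chi(B)=\sum_x(\operatorname{valence}(x)-1)-\#\{\text{edges of }S\}=-\chi(S).$$

Since Y is connected and V is nonempty, H⁰(Y,S) = H⁰(Y,V) = 0. By (3), dim H⁰(S,V) = k. The exact sequences of the pairs show that E₂ vanishes in columns p ≥ 3, and that

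$$H^2(Y,V)\xrightarrow{\ \cong\ }H^2(Y),\qquad H^2(Y,S)\twoheadrightarrow H^2(Y)\ \text{ with kernel of dimension } c. \tag{4}$$

This determines columns 0 and 2 of E₂. By (2), rows 0 and 3 have Euler characteristic χ(Y) = 1 − β¹ + β², and rows 1 and 2 have Euler characteristic χ(Y) + m − n. This determines column 1. The dimensions of $E_2^{p,q}$ are:

$$
\begin{array}{c|ccc}
q=3 & m+n+k & \beta^1+m+n+k+c-1 & \beta^2+c\\
q=2 & 2m & \beta^1+m+n-1 & \beta^2\\
q=1 & b & \beta^1+b+n-m+c-1 & \beta^2+c\\
q=0 & 1 & \beta^1 & \beta^2\\ \hline
 & p=0 & p=1 & p=2
\end{array}
$$

There are only three columns, so E₃ = E_∞. Hence

$$\dim H^q(\Gamma)=\dim E_2^{0,q}+\dim E_2^{1,q-1}+\dim E_2^{2,q-2}-r_q-r_{q-1}.$$

Together with Step 1, this is the stated formula.

### Step 3. The bounds on r₂ and r₃

Multiplication μ: Z × Γ → Γ is a homomorphism compatible with the actions on X. It therefore induces a map μ\* of equivariant spectral sequences.

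The Borel construction for Z × Γ is $BZ\times(E\Gamma\times_\Gamma X)$, filtered through the second factor. Its spectral sequence is 𝔽₂[t] ⊗ E_r, with differential 1 ⊗ d_r. Writing

$$\mu^*u=\sum_h t^h\otimes D_hu$$

thus defines maps $D_h\colon E_r^{p,q}\to E_r^{p,q-h}$ that commute with the differentials. On E₁ they are computed cell by cell, from Z × Γ_σ → Γ_σ. We need two cases.

**(a) For h ≥ 1, D_h kills the classes supported on V in rows q ≤ 3.** A character ξ of Q₈ is trivial on Z, so μ\*ξ = 1 ⊗ ξ. The same then holds for products of characters. The case of Te follows by restricting to Q₈.

**(b) For q = 1, 2, the map $D_q\colon E_2^{2,q}\to E_2^{2,0}$ is the corresponding map in (4).** Every 2-cell has stabilizer Z. There $\mu^*t^q=(t\otimes1+1\otimes t)^q$, so $D_qt^q=1$.

Every $u\in E_2^{0,2}$ is supported on V, so D₁d₂u = d₂D₁u = 0 by (a). By (b), d₂u lies in the kernel of H²(Y,S) → H²(Y). Hence r₂ ≤ c.

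If $u\in E_2^{0,3}$ is supported on V, then D₂d₂u = d₂D₂u = 0 by (a). By (b), d₂u = 0. These classes form a subspace of codimension k. Hence r₃ ≤ k. ∎

## 4. The groups Γ₀(η): proof of Theorem 2(2)

Let Γ = Γ₀(η). By Theorem 2(1), we must show that a component of S contains at most two points of V.

### Step 1. The quaternion groups of one component lie in at most two SL₂(K)-conjugacy classes

By (1), we can fix a unit ε of K(√−1) which, together with √−1, generates the units of relative norm 1. Let ν ∈ K^× be the relative norm of 1 + ε.

Adjacent points of V lift to special points on a common axis. So they are represented by groups Q = ⟨i, j⟩ and Q′ = ⟨i, j′⟩. Identify K(√−1) with K[i]. The element j′j⁻¹ commutes with i, so it lies in U_i. Hence Q′ = ⟨i, εʰj⟩ for some h ∈ ℤ.

Conjugation by j is the Galois involution of K[i] over K, so it inverts ε. Therefore

$$(1+\varepsilon)\,j\,(1+\varepsilon)^{-1}=(1+\varepsilon)(1+\varepsilon^{-1})^{-1}j=\varepsilon j.$$

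So the matrix (1 + ε)ʰ, of determinant νʰ, conjugates Q to Q′.

It follows that every point of V in the component of Q is represented by a group gQg⁻¹, where g ∈ GL₂(K) and det g is a power of ν. After scaling g, its determinant is 1 or ν. Two such groups with the same determinant are conjugate in SL₂(K).

### Step 2. From SL₂(K) to Γ

For each prime 𝔭, consider the Bruhat–Tits tree of SL₂(K_𝔭) [Se, II.1]. Elements of SL₂(K) move every vertex an even distance. The group Γ consists of the elements of SL₂(K) that fix pointwise, for every 𝔭, a certain path P_𝔭 of length v_𝔭(η).

Let Q = ⟨i, j⟩ ⊂ Γ be a quaternion group, and let F_𝔭 ⊃ P_𝔭 be its fixed subtree. If Q fixes a path of length l, then Q is triangular modulo 𝔭ˡ in a suitable basis. Its commutator −1 is then unipotent modulo 𝔭ˡ, so 𝔭ˡ divides 2. Thus

$$\operatorname{diam}F_{\mathfrak p}\le v_{\mathfrak p}(2). \tag{5}$$

Suppose that g ∈ SL₂(K) and gQg⁻¹ ⊂ Γ. Then g⁻¹P_𝔭 ⊂ F_𝔭. By (5) and parity,

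$$g\text{ fixes }P_{\mathfrak p}\text{ pointwise whenever }v_{\mathfrak p}(2)\le1. \tag{6}$$

If 2 is unramified in K, this gives g ∈ Γ, and Step 1 finishes the proof.

Now let 2𝒪 = 𝔮². The residue field at 𝔮 is 𝔽₂, so the tree at 𝔮 is trivalent. The element

$$\omega=(-1+i+j+ij)/2\in \mathrm{SL}_2(K)$$

has order 3. It normalizes Q and permutes its three subgroups C₄ cyclically. So ω preserves F_𝔮, and it inverts no edge. By (5), it therefore fixes a vertex o such that F_𝔮 lies in the ball of radius 1 about o. Its characteristic polynomial T² + T + 1 has no root in 𝔽₂, so ω permutes the three neighbours of o cyclically.

*Case 1: P_𝔮 has length at most 1.* Let g be as above. The paths P_𝔮 and g⁻¹P_𝔮 lie in the ball, and their corresponding vertices are at even distance. So some power ωʰ agrees with g⁻¹ on P_𝔮. Then gωʰ fixes P_𝔮 pointwise and conjugates Q to gQg⁻¹. By (6) it lies in Γ. Again Step 1 finishes the proof.

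*Case 2: P_𝔮 has length 2.* Then o is the midpoint of P_𝔮, whichever Q we chose. Consider the subgroup of SL₂(K) that fixes o and all P_𝔭 with 𝔭 ≠ 𝔮. It permutes the three neighbours of o, with kernel Γ, and it contains ω by (6). Let Γ⁺ be the preimage of the alternating group A₃. Then Γ⁺ = Γ⟨ω⟩ for every choice of Q.

So Γ⁺/Γ acts on S, fixes every point of V, and permutes the half-edges at that point transitively. All arcs leaving a given point of V therefore reach the same next point of V. Hence a component contains at most two points of V. ∎

## 5. The counterexample: proof of Theorem 2(3)

Let s = √−2 and 𝒪 = ℤ[s], so that 𝒪/2𝒪 = 𝔽₂[s]/(s²). Modulo 2, each g ∈ SL₂(𝒪) is uniquely of the form (1 + sN)g₀. Here g₀ ∈ SL₂(𝔽₂), and N is a matrix of trace zero over 𝔽₂.

The three nonzero nilpotent matrices form a basis of the trace zero matrices over 𝔽₂, and conjugation permutes them. So the sum of the coordinates of N in this basis defines a homomorphism SL₂(𝒪) → 𝔽₂. Let Γ be its kernel. It contains SL₂(ℤ), and it does not contain $\tau=\begin{pmatrix}1&s\\0&1\end{pmatrix}$.

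Thus Γ is a normal congruence subgroup of index 2. It contains

$$
i=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
j=\tau^{-1}i\tau=\begin{pmatrix}-s&1\\1&s\end{pmatrix},\quad
ij=\begin{pmatrix}-1&-s\\-s&1\end{pmatrix},\quad
w=\begin{pmatrix}0&-1\\1&1\end{pmatrix}.
$$

The matrices i, j and ij have trace 0, so Q = ⟨i, j⟩ is a quaternion group. The matrices ij, w and ijw have traces 0, 1, 1, hence orders 2, 3, 3 in PSL₂. So ⟨ij, w⟩ ≅ Te. Let x and y be the fixed points of these two groups.

The points x, τx and y are special for Γ. Both x and τx lie on the axis of i = τjτ⁻¹, and both x and y lie on the axis of ij. So all three map to one component of S.

The stabilizer of x in SL₂(𝒪) is exactly Q. Otherwise it would be Te, in which i and ij are conjugate; but ij ≡ 1 and i ≢ 1 modulo s. So y is equivalent to neither x nor τx. Finally, τx = γx with γ ∈ Γ would give τ ∈ γQ ⊂ Γ, which is false.

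This component therefore contains at least three points of V. By Theorem 2(1), b < m + k. ∎

For this group, Theorem 1 gives dim H¹(Γ) = β¹ + b − r₁. This is strictly less than the value β¹ + m + k − r₁ printed in [BLR]. Reading m as the number of all conjugacy classes of quaternion subgroups would only increase the discrepancy.

## References

[AM] A. Adem and R. J. Milgram, *Cohomology of Finite Groups*, 2nd ed., Springer, 2004.

[B] K. S. Brown, *Cohomology of Groups*, Springer, 1982.

[BH] C. Broto and H.-W. Henn, Some remarks on central elementary abelian p-subgroups and cohomology of classifying spaces, *Quart. J. Math.* 44 (1993), 155–163.

[BLR] E. Berkove, G. S. Lakeland and A. D. Rahm, The mod 2 cohomology rings of congruence subgroups in the Bianchi groups, with an appendix by Bui Anh Tuan and S. Schönnenbeck, arXiv:1707.06078.

[BR] E. Berkove and A. D. Rahm, The mod 2 cohomology rings of SL₂ of the imaginary quadratic integers, with an appendix by A. Page, *J. Pure Appl. Algebra* 220 (2016), 944–975.

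[CF] T. Chinburg and E. Friedman, The finite subgroups of maximal arithmetic Kleinian groups, *Ann. Inst. Fourier* 50 (2000), 1765–1798.

[EGM] J. Elstrodt, F. Grunewald and J. Mennicke, *Groups Acting on Hyperbolic Space*, Springer, 1998.

[Kr] N. Krämer, Imaginärquadratische Einbettung von Ordnungen rationaler Quaternionenalgebren, und die nichtzyklischen endlichen Untergruppen der Bianchi-Gruppen, arXiv:1207.6460.

[Ku] N. J. Kuhn, Primitives and central detection numbers in group cohomology, arXiv:math/0612133.

[R] A. D. Rahm, Accessing the cohomology of discrete groups above their virtual cohomological dimension, arXiv:1112.4262.

[Se] J.-P. Serre, *Trees*, Springer, 1980.
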